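# Rate-Matched Polar Codes Achieve Capacity under Parallel Belief Propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belief propagation (BP) is the standard parallel alternative to successive cancellation (SC) decoding of polar codes. The factor graph has many short cycles, and to our knowledge parallel BP has not been proved to achieve any positive rate outside the erasure channel. We show that it can achieve capacity. Consider a binary-input memoryless symmetric channel whose log-likelihood ratio has a finite exponential moment, such as the BSC or the BI-AWGN channel. We construct polar codes of length $N$, with $o(N)$ punctured or repeated bits, that the sum-product algorithm decodes under every stage-parallel schedule, including flooding and round-trip. The gap to capacity can be $N^{-\Omega(1)}$, with word error probability $2^{-N^{\Omega(1)}}$. Alternatively, decoding can take time $N\operatorname{polylog}N$. The information set differs from Arıkan's in $o(N)$ positions. Under the min-sum approximation, we achieve every rate below the threshold $R_{\mathrm L}$ that Chisnevski, Tal and Shamai obtained for min-sum SC decoding. Our proof needs the rate matching, and the question remains open for unmodified polar codes.

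## I. Introduction

Polar codes [1] achieve the capacity of any binary-input memoryless symmetric (BMS) channel under SC decoding. Hardware decoders depart from this algorithm in two ways [5]. The first is to replace the check-node function
$$f(a,b)=2\tanh^{-1}\big(\tanh(a/2)\tanh(b/2)\big)$$
by its min-sum approximation
$$\tilde f(a,b)=\operatorname{sign}(a)\operatorname{sign}(b)\min\{|a|,|b|\}.$$
The second is to give up the serial order and run BP, updating whole stages of the factor graph at once.

The first departure was analyzed by Chisnevski, Tal and Shamai [4]. For a quantizer $\lambda$ of the channel output, called a labeler, they give a threshold $R_{\mathrm L}(\lambda)>0$ below which min-sum SC decoding is reliable. Here we analyze the second departure, both alone and together with the first.

BP decoding is as old as polar codes [1], [2], but it has little theory. On the erasure channel it is at least as good as SC [3], and its failures are described by stopping sets [6]. On other channels, short cycles invalidate density evolution and the performance depends on the schedule. Hussami, Korada and Urbanke [3] asked for a choice of frozen bits suited to BP. Later work improves BP by changing the schedule [7] or the graph [8], [9]. We know of no proof that parallel BP on the polar graph achieves a positive rate over, say, the BSC.

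Our main result is the following. The decoder, the schedules and the rate matching are defined in Section II.

**Theorem 1.** *Let $W$ be a BMS channel of capacity $C>0$ whose log-likelihood ratio (LLR) $\lambda$ satisfies $\mathbb E e^{\epsilon|\lambda|}<\infty$ for some $\epsilon>0$. There are an absolute constant $\gamma>0$ and an integer $m_0(W)$ with the following property. Whenever $m\ge m_0$ and $10\log_2 n\le m\le n/50$, there is a rate-matched polar code of mother length $N=2^n$ such that:*

1. *at most $2^{-m/2}N$ code bits are punctured or repeated, and the rate is at least $C-2^{-\gamma m}$;*
2. *under every stage-parallel schedule, sum-product decoding stopped after $2^{3m}$ steps has word error probability at most $2^{-2^{0.4m}}$.*

Taking $m=\lfloor n/50\rfloor$ gives a polynomial gap to capacity, with at most $N^{0.06}$ steps. Taking $m=\lceil 10\log_2 n\rceil$ gives a vanishing gap, error probability at most $2^{-n^4}$, and complexity $N\operatorname{polylog}N$. Any BMS channel can be made to satisfy the moment condition, at an arbitrarily small loss of capacity, by letting the receiver flip each output with a small probability.

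**Theorem 2.** *Let $W$ be a BMS channel, let $\lambda$ be a good labeler in the sense of [4], and let $0<\rho<R_{\mathrm L}(\lambda)$. Then the conclusions of Theorem 1 hold for iterative min-sum decoding, with $\rho$ in place of $C-2^{-\gamma m}$ and with $m_0=m_0(W,\lambda,\rho)$.*

The proof overcomes two obstacles. First, BP lets frozen bits that are late in the SC order act too early. Their messages go around cycles and cease to be LLRs. We use punctured bits to build a clock inside the graph, which keeps each block of constraints exactly silent until its turn (Section IV).

Second, once a later block acts, its messages flow back into blocks that are already decoded, and these messages may be wrong. We protect each information block by a short Reed–Muller code, on which BP stays locked as long as the inputs have a positive drift (Section V).

Several ingredients have precedents. SC is viewed as an instance of BP in [3]. Starting a decoding wave from a few known bits is the mechanism of spatial coupling [10]. Puncturing, shortening and repetition are the usual rate-matching operations [11], and the zero messages created by puncturing are studied in [12]. The polar and Reed–Muller rules are combined in [13].

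Our codes are designed for the proof. They force the parallel decoder to follow the SC order, and the constants are far from practical. We do not settle whether parallel BP achieves capacity with no rate matching.

## II. Notation

Words are binary, $\mathbf 1$ is the all-ones word, and $\operatorname{wt}$ is the Hamming weight. Inequalities between words or vectors are entrywise.

**The graph.** A *node* is a word $w$ of length $|w|\le n$, and the nodes of length $n$ are the *leaves*. Node $w$ has an edge $(w,p)$ for each position $p\in\{0,1\}^{n-|w|}$, carrying a bit $\beta_w[p]$. The root edges carry the codeword. A *butterfly* joins two upper edges to two lower edges by
$$\beta_{w0}[p]=\beta_w[0p]\oplus\beta_w[1p],\qquad \beta_{w1}[p]=\beta_w[1p].$$
A *stage* consists of all butterflies with a given $|w|$. Frozen leaves are fixed to $0$.

**The decoder.** Each edge stores messages $L_w[p]$ and $R_w[p]$. With $a=L_w[0p]$ and $b=L_w[1p]$, the updates are
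$$\begin{aligned}
L_{w0}[p]&=f(a,\;b+R_{w1}[p]), & R_w[0p]&=f(R_{w0}[p],\;b+R_{w1}[p]),\\
L_{w1}[p]&=b+f(a,\;R_{w0}[p]), & R_w[1p]&=R_{w1}[p]+f(a,\;R_{w0}[p]).
\end{aligned}\tag{1}$$
At the root, $L$ holds the channel labels. At a leaf, $R$ is $\infty$ if the leaf is frozen and $0$ otherwise. All other messages start at $0$. The decisions are the signs of $L$ at the unfrozen leaves.

A *step* selects some pairs (stage, direction $L$ or $R$) and simultaneously recomputes all their messages from the stored values. Time is counted in steps. A *stage-parallel schedule* is a periodic sequence of steps, of period $P\le n^2$, that selects every pair. Flooding has $P=1$ and round-trip has $P=2n$.

From now on $f$ denotes either check-node function. Both multiply signs, and both satisfy
$$f(a,\infty)=a,\qquad |f(a,b)|\le\min\{|a|,|b|\},\tag{2}$$
$$f(a,b)\ge-\ln(e^{-a}+e^{-b})\ge\max\{\min\{a,b\}-1,\;a-e^{a-b}\}.\tag{3}$$

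**Labels and rate matching.** For sum-product, $\lambda$ is the LLR. For min-sum, $\lambda$ is a good labeler [4]. This means that it is bounded, integer-valued, and odd under the channel symmetry. Also, given input $0$, we have $\Pr(\lambda=t)\ge\Pr(\lambda=-t)$ for all $t>0$, strictly for some $t$.

Each code bit is of one of three types.

- An *ordinary* bit is sent once and has label $\lambda$.
- A *punctured* bit is not sent and has label $0$.
- A *pilot* is sent $\lceil 2^{m/2}\rceil$ times. Its label is $\pm\infty$, according to the sign of the sum of the received labels.

The rate is the number of unfrozen leaves per channel use. Pilots may instead be shortened. Then $\infty$ is their true LLR, and the dimension drops by at most their number.

By symmetry we assume that the all-zero codeword is sent, and we count ties as errors. Throughout, $m$ is sufficiently large.

**Polarization.** For an array of i.i.d. labels, the genie-aided SC messages are $S_\emptyset=\lambda$ and
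$$S_{w0}[p]=f(S_w[0p],S_w[1p]),\qquad S_{w1}[p]=S_w[0p]+S_w[1p].$$
We call certain words $g\in\{0,1\}^m$ *good*, using two known results.

*Sum-product.* A word $g$ is good if its synthetic channel $W_g$ has Bhattacharyya parameter $Z(W_g)=\mathbb E e^{-S_g/2}\le 2^{-2^{0.49m}}$. For an absolute constant $\gamma'>0$ and all large $m$, a fraction at least $C-2^{-\gamma' m}$ of the words are good [14], [15].

*Min-sum.* Let $Z^\star(w)=\inf_{\tau\ge0}\mathbb E e^{-\tau S_w}$, so that $\Pr(S_w\le0)\le Z^\star(w)$. Fix $\rho'\in(\rho,R_{\mathrm L})$. The proof of the achievability part of [4, Theorem 1] gives a constant $m_1$ such that, for every $m\ge m_1$, a fraction at least $\rho'$ of the words $g$ satisfy
$$Z^\star(w)\le 2^{-2^{0.49|w|}}\quad\text{for every prefix $w$ of $g$ with } |w|\ge m_1 .$$
These are the good words. We take $m_1\ge3$, so that the bound is below $1/4$.

## III. Code Construction

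Put $s=42m$, $c=14m$ and $T=n^5$. Split each word of length $n$, whether it names a leaf or a code bit, as $(v,q,x,y,z)$. The parts have lengths
$$m,\qquad s,\qquad n-48m-2,\qquad m,\qquad 4m+2 .$$
Note that $|x|\ge m$ and $T\le2^{m/2}$.

The first $m+s$ stages form the *core*, and the nodes $(v,q)$ are the *core leaves*. The core acts separately on each value of $(x,y,z)$, which we call a *column*.

### A. Units

A *bad unit* is a word of length at most $m$ that has no good extension, and is minimal with this property. The good words and the bad units together are the *units*. They form a complete prefix code, which we list lexicographically as $v_1,\dots,v_K$, where $K\le2^m$.

A core leaf $(v,q)$ is an *information* core leaf if $v$ is good and $\operatorname{wt}(q)\ge c$. Otherwise it is *delayed*. An ordinary polar code would freeze the delayed core leaves.

### B. Clock words

Read $z$ as $2m+1$ two-bit *digits*. A word is *pure* if it consists of digits $01$ and $10$. List the pure words of $2m$ digits as $\sigma_1,\dots,\sigma_{4^m}$, in reflected Gray code order, and put
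$$\alpha_l=(10,\sigma_l),\qquad \omega_l=(01,\sigma_l).$$
Given an index $k$, the *links* are the pairs $\{\alpha_l,\alpha_{l+1}\}$ and the pair $\{\alpha_k,\omega_k\}$. Let $\mathcal F_k$ consist of $\alpha_1$ and the bitwise AND of each link.

The two words of a link differ in one digit. So their AND has the form $(w,00,\sigma)$ with $w$ and $\sigma$ pure. In a reflected Gray code, distinct links have distinct prefixes $w$.

### C. Rate matching and frozen set

Let $U$ be the set of pairs $(y,z)$ such that $y=\mathbf 1$ or $z$ has no digit $00$. The type of a code bit depends only on its column.

| Column | Type |
|---|---|
| $y=\mathbf 1$, $z$ pure | punctured |
| $y=\mathbf 1$, $z$ not pure | pilot |
| $y\ne\mathbf 1$, $z=\omega_l$ for some $l$ | pilot |
| any other $(y,z)\in U$ | punctured |
| $(y,z)\notin U$, $x=\mathbf 1$ | punctured |
| $(y,z)\notin U$, $x\ne\mathbf 1$ | ordinary |

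The columns in the last row are the *data columns*. The leaf $(v,q,x,y,z)$ is frozen exactly in the following cases.

- $(v,q)$ is an information core leaf, and $(x,y,z)$ is not a data column.
- $(v,q)$ is delayed, $y\ne\mathbf 1$ and $z\ne\mathbf 1$.
- $(v,q)$ is delayed and lies below the unit $v_i$, $y=\mathbf 1$, and $z\in\mathcal F_{2iT}$.

The last case is well defined since $2KT\le4^m$. Below a delayed core leaf, we call each node $(v,q,x)$ a *switch*. Within a switch, each node $y\ne\mathbf 1$ is a repetition code. The node $y=\mathbf 1$ is the *clock*.

## IV. Delayed Release of Frozen Bits

In this section and the next, all pilot labels are correct and all ordinary labels are finite. Proofs not given in the text are in the Appendix.

An edge is *known* if one of its two messages is $\infty$. It is *clean* if any finite nonzero message on it is opposed by $\infty$.

**Lemma 1** (Infinite messages). *No message equals $-\infty$. A message that reaches $\infty$ stays there, and the time at which it does so is independent of the finite labels. At any butterfly:*

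1. *if both upper edges are known, then both lower edges are known within $P$ steps;*
2. *if all four edges are clean, then any new outgoing message that is finite and nonzero is opposed by $\infty$.*

The next lemma shows that a graph of depth $O(m)$ can count for exponentially many steps.

**Lemma 2** (Clock). *Suppose that the only infinite inputs to a clock are those at its pilot positions. There are times $0=\theta_1<\theta_2<\dots<\theta_{4^m}\le4^{m+1}nP$, independent of the index $k$, such that for $k\ge2T$:*

1. *the clock's output $R[\omega_k]$ becomes $\infty$ at a time in $(\theta_k,\theta_k+4nP]$;*
2. *$R[\omega_l]$ never becomes $\infty$ for $l\ne k$;*
3. *every $R[\alpha_l]$ is $\infty$ by time $\theta_{4^m}+4nP$.*

Consequently, the core sees its frozen bits turned on one unit at a time.

**Proposition 1** (Delayed release). *Fix a data column. There are times $t_1,\dots,t_K$, independent of the finite labels, with*
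$$t_1\ge T,\qquad t_{i+1}\ge t_i+T,\qquad t_K\le2^{3m-1},$$
*such that the following holds in this column. At every delayed core leaf below $v_i$, the message $R$ is $0$ before time $t_i$ and $\infty$ from then on. At every information core leaf, $R$ is always $0$.*

*Moreover, suppose that $L>0$ at all information core leaves, in all data columns, during the last $nP$ steps before time $2^{3m}$. Then all decisions at time $2^{3m}$ are correct.*

## V. Belief Propagation on the Core

Fix a data column, and drop it from the notation. For min-sum, we multiply all labels by $9s$, which changes no decision. Put
$$\Lambda=4^m,\qquad \mu=4^{-m},\qquad c_0=9m,\qquad h=2^{c-1}\mu=2^{12m-1}.$$

### A. Locking

The messages at a good unit are vectors indexed by $q\in\{0,1\}^s$. Such a vector is *admissible* if its entries lie in $[-\Lambda,\Lambda]$ and its average over every $c_0$-dimensional subcube is at least $\mu$. Nearly half of the entries of an admissible vector may be negative.

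**Lemma 3** (Lock). *Let $v_i$ be good. Suppose that $L_{v_i}\ge8s$ during $[t_i-T/4,\;t_i+T/2]$, and that $L_{v_i}$ is admissible from time $t_i+T/2$ on. Then $R_{v_i}\ge0$ at all times. From time $t_i+T/2$ on, $R_{v_i}\ge h/2$, and $L>0$ at all information core leaves below $v_i$. The conclusions at any given time use the hypotheses only at earlier times.*

### B. Feedback

We now describe what a decoded unit receives while a later unit $v$ is active. Let $r$ be a vector of messages leaving $v$. Put $\Psi_v(r)=r$. For each proper prefix $u$ of $v$, define
$$\Psi_u(r)[\kappa p]=\begin{cases}
f\big(\Psi_{u0}(r)[p],\,S_u[\bar\kappa p]\big)&\text{if $u0$ is a prefix of $v$},\\
\Psi_{u1}(r)[p]+S_u[\bar\kappa p]&\text{if $u1$ is a prefix of $v$},
\end{cases}$$
where $\kappa$ is a bit and $\bar\kappa$ is its complement. This is (1) when all nodes to the left of the path to $v$ send $\infty$ and all nodes to its right send $0$. If $w1$ is a prefix of $v$, the resulting *feedback* into $w0$ is
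$$F_{w,v}(r)[p]=f\big(S_w[0p],\;S_w[1p]+\Psi_{w1}(r)[p]\big).$$

**Lemma 4** (Monotone feedback). *If $S_v\ge9s$ and $r\ge0$, then $F_{w,v}(r)\ge F_{w,v}(0)-e^{-9s}$.*

When both children of a node send $\infty$, the $L$ updates are linear: $L_{w0}[p]=a$ and $L_{w1}[p]=a+b$. Let $\Sigma_{u\to g}$ be the composition of these maps along the path from $u$ to $g$. The *reference vectors* of a good word $g$ are
$$\Sigma_{u\to g}\,S_u\qquad\text{and}\qquad \Sigma_{w0\to g}\,F_{w,v}(r).$$
Here $u$ and $w0$ are prefixes of $g$, the unit $v$ extends $w1$, and $r\equiv0$ or $r\equiv\infty$.

Entry $q$ of a reference vector depends only on the $2^m$ labels with that value of $q$. Hence the entries are i.i.d. By (2), each is at most the sum of the magnitudes of those labels in absolute value.

**Lemma 5** (Positive drift). *Every entry of a reference vector has mean at least $4\mu$.*

### C. Tracking the decoder

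Call the column *typical* if:

- all its labels have magnitude at most $2^m$;
- $S_g\ge9s$ for every good $g$;
- every reference vector has average at least $2\mu$ over every $c_0$-dimensional subcube.

**Proposition 2.** *In a typical column, $L>0$ at all information core leaves during $[t_K+T/2,\;2^{3m}]$.*

*Proof.* Consider the tree formed by the prefixes of the units. On this tree $|L|\le\Lambda$ at all times, by (1) and (2).

We run a second, *ideal* process on this tree, and mark its messages with bars. It has the same labels and the same schedule. It copies the messages $R_{v_i}$ from the real process, except that for good $v_i$ it uses $\infty$ from time $t_i+T/2$ on.

We prove by induction on the time $t\le2^{3m}$ that
$$\text{each good $v_i$ has $R_{v_i}\ge0$, and has $R_{v_i}\ge h/2$ from time $t_i+T/2$ on.}\tag{4}$$
Assume (4) up to time $t$. The three steps below concern times up to $t$.

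*Step 1: the ideal process follows SC.* All leaves of a bad unit $v_i$ are released together. So $R_{v_i}$ is identically $0$ or identically $\infty$, and it is $\infty$ by time $t_i+T/2$.

By (1), a node whose units all have index at least $i$ has $\bar R=0$ before time $t_i$. A node whose units all have index less than $i$ has $\bar R=\infty$ from time $t_{i-1}+T/2+mP$ on. Allow a further $2mP$ steps for the messages to travel down and up the path to $v_i$. Then, during $[t_i-T/4,\;t_{i+1})$ with $t_{K+1}=\infty$, every prefix $u$ of $v_i$ satisfies
$$\bar L_u=S_u,\qquad \bar R_u=\Psi_u(r),\tag{5}$$
where $r$ is some past or present value of $\bar R_{v_i}$.

*Step 2: decoded units receive reference vectors.* Let $g=v_j$ be good. We claim that from time $t_j$ on, every prefix $u$ of $g$ satisfies
$$\bar L_u\ \ge\ \Sigma_{u'\to u}\,G-2^{|u|}e^{-9s}.\tag{6}$$
Here $u'$ is some prefix of $u$, and $G$ is either $S_{u'}$ or, when $u'=w0$, a vector $F_{w,v}(r)$ with $r\equiv0$ or $r\equiv\infty$.

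At time $t_j$, (6) follows from (5). Consider an update of $\bar L_u$ from the state at a time in $[t_i,t_{i+1})$, where $i\ge j$. Let $w$ be the parent of $u$. There are three cases.

- If $u$ is a prefix of $v_i$, the update gives $S_u$.
- If $w$ is a prefix of $v_i$ and $u$ is not, then $u=w0$ and the update gives $F_{w,v_i}(r)$. For bad $v_i$, we have $r\equiv0$ or $r\equiv\infty$. For good $v_i$, we have $r\ge0$ by (4), and Lemma 4 applies.
- Otherwise both children of $w$ have $\bar R=\infty$. The update is linear, and it at most doubles the error term.

This proves (6). In particular, $\bar L_g$ is at least a reference vector minus $\mu/2$.

*Step 3: the two processes are close.* Measure the distance between messages $a$ and $a'$ by $|\tanh(a/2)-\tanh(a'/2)|$. In this metric, $f$ is $1$-Lipschitz in each argument. Addition is $e^{\Lambda}$-Lipschitz in each argument when one summand stays in $[-\Lambda,\Lambda]$, and this is so for every addition in (1).

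By (4), the inputs from the units differ by at most $2e^{-h/2}$. Each step multiplies the largest discrepancy by at most $3e^\Lambda$. Converting back on $[-\Lambda,\Lambda]$ gives
$$|L_u-\bar L_u|\le4e^{\Lambda-h/2}(3e^\Lambda)^{2^{3m}}\le\mu/2 .$$

By (5) and Step 3, each good $v_i$ has $L_{v_i}\ge8s$ during $[t_i-T/4,\;t_i+T/2]$. By (6), Step 3 and typicality, $L_{v_i}$ is admissible from time $t_i$ on. Lemma 3 now gives (4) at time $t+1$. It also gives the claimed positivity. ∎

## VI. Proof of the Theorems

*Proof of Theorems 1 and 2.* We begin with the rate. The columns that are not data columns form a fraction at most
$$2^{-m}+2^{-m}+(3/4)^{2m}\le2^{2-0.8m}\le2^{-m/2}.$$
So there are at most $N(1+2^{3-0.3m})$ channel uses. By Hoeffding's inequality, a fraction at least $1-e^{-2m}$ of the words $q$ have weight at least $c$. The rate is therefore at least the fraction of good words, minus $O(2^{-0.3m})$. This gives both rate claims.

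By Propositions 1 and 2, decoding succeeds if all pilots are correct and all data columns are typical. We bound the probability of each type of failure.

- A given pilot is wrong with probability $\exp(-\Omega(2^{m/2}))$, by the Chernoff bound.
- A given label exceeds $2^m$ in magnitude with probability $\exp(-\Omega(2^m))$.
- A given entry of $S_g$ is below $9s$ with probability at most $e^{4.5s}\,2^{-2^{0.49m}}$. For min-sum, recall that the labels were multiplied by $9s$.
- For the subcube averages, replace an entry of a reference vector by $0$ if one of its $2^m$ labels exceeds $2^m$ in magnitude. The modified entries are i.i.d. and lie in $[-\Lambda,\Lambda]$. By Lemma 5 and the moment condition, their mean is at least $3\mu$. So a given subcube has modified average below $2\mu$ with probability at most
$$\exp\!\big(-2^{c_0}\mu^2/(2\Lambda^2)\big)=\exp(-2^{m-1}).$$

There are at most $N\,2^{O(m)}$ such events, and $N\le2^{2^{m/10}}$. The union bound gives $2^{-2^{0.4m}}$. ∎

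**Remark.** In Theorem 1, the information set differs in $o(N)$ positions from the set of the same size chosen by Arıkan's rule for $W$. Indeed, the Bhattacharyya parameter is a supermartingale [1]. So all but $o(N)$ of the leaves below good words lie in $\{u:Z(W_u)\le1/2\}$. This set has size $(C+o(1))N$, as do both information sets, and it either contains or is contained in Arıkan's.

## Appendix: Proofs

### A. Proofs for Section IV

*Proof of Lemma 1.* By (1), an output of $-\infty$ requires an input of $-\infty$. View the four edges of a butterfly as linear forms in two bits. Inspection of (1) shows two facts.

- The outgoing message on an edge $\xi$ is $\infty$ exactly when $\xi$ is spanned by the other edges whose incoming message is $\infty$.
- It is nonzero only if $\xi$ is spanned by the other edges whose incoming message is nonzero.

The first fact gives the claims about persistence and timing.

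Let $I$ be the set of edges whose incoming message is $\infty$. Every known edge lies in the span of $I$. In item 1 this span contains all four edges. So each lower edge is in $I$, or receives $\infty$ at the next update.

In item 2, every edge with a nonzero incoming message is known. Suppose that the new message on $\xi$ is finite and nonzero. Then $\xi$ is spanned by $I$ but not by $I\setminus\{\xi\}$. Hence $\xi\in I$. ∎

In a pilot column, $L$ at each depth up to the switches is $0$ until $\infty$ arrives. It arrives simultaneously on all edges of that depth, whatever the messages $R$ are. In a punctured column, $L$ is always $0$ in the core. If also $(y,z)\in U$, it is $0$ at the inputs of the switches. Hence all switches receive their infinite inputs at the same positions and at the same time.

*Proof of Lemma 2.* Nodes and positions are taken relative to the clock. The *support* of an edge $(w,p)$ is the set of pure words $w'p$ with $w'\ge w$. At a butterfly, the upper edges have disjoint supports $A$ and $B$, and the lower edges have supports $A\cup B$ and $B$. A pure word $\zeta$ is *touched* once some message on an edge of support $\{\zeta\}$ is $\infty$. Let $\theta_l$ be the time at which $\alpha_l$ is first touched. Since $\alpha_1$ is frozen, $\theta_1=0$.

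*Static messages.* By time $nP$, every edge of empty support has $L=\infty$. Let $(w,00,\sigma)$ be the frozen leaf of a link. It is the only frozen leaf below $w00$. So, by (1), $R_{w00}[p]$ can be nonzero only if $p\ge\sigma$. Among these positions, only $\sigma$ has nonempty support.

Moreover, $R_{w00}[\sigma]=\infty$ by time $2nP$. Indeed, on the way up from the leaf, $\infty$ passes each $1$ of $\sigma$ unconditionally. At each $0$ of $\sigma$, the other upper edge has empty support. We call the butterfly with lower edge $(w00,\sigma)$ the *butterfly of the link*.

*Lower bound.* Consider the first touch of a word $\zeta\ne\alpha_1$. It is an output of a butterfly at which no incoming $\infty$ has support $\{\zeta\}$. By (1), the sets $A$ and $B$ are then both nonempty and one of them is $\{\zeta\}$. Also, $\infty$ arrives both on the edge of support $A\cup B$ and on an edge with the remaining support.

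A node that has an edge of singleton support contains no complete digit $00$ or $11$. Since $A$ and $B$ are both nonempty, the upper node must be $w0$ with $w$ pure. So this is the butterfly of a link, and the other word of the link was touched earlier.

It follows that $\theta_l<\theta_{l+1}$, that $\omega_k$ is touched only after $\theta_k$, and that no other $\omega_l$ is ever touched.

*Upper bound.* The edges of support $\{\zeta\}$ form a tree. It consists of the path from the root position $\zeta$ to the leaf $\zeta$, and one pendant edge for each digit $10$ of $\zeta$.

Once the static messages are in place, an $\infty$ that enters a butterfly along this tree leaves it along the other tree edges. To see this, note that either $A$ or $B$ is empty, or else the tree edges are the two edges of support $B$, which carry the same bit. Thus, within $nP$ steps, $\infty$ spreads from the point of first touch to the root and to the butterflies of all other links of $\zeta$.

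Therefore $\theta_{l+1}\le\max\{\theta_l,2nP\}+2nP$. Since $\theta_k\ge2T-1\ge2nP$, items 1 and 3 follow.

*Independence of $k$.* Each $\alpha_l$ is first touched below the node $10$. The frozen leaves there do not depend on $k$. The inputs of this node at non-pure positions become $\infty$ at a fixed time.

Its input at a pure position $\sigma$ could become $\infty$ only through $R_0[0\sigma]$. That would require $L_0[1\sigma]+R_{01}[\sigma]=\infty$. But $R_{01}=0$, and $L_0[1\sigma]$ is finite because the position $(01,\sigma)$ is punctured. So the infinite messages below $10$ do not depend on $k$. ∎

*Proof of Proposition 1.* Consider a switch below $v_i$, and let $k=2iT$. Nodes and positions are first taken relative to this switch.

*No early release.* Let $t^*$ be the first time at which some repetition node receives an infinite input. Up to time $t^*$, no repetition node sends $\infty$, and neither does any node $1^j0$ with $j<m$. So the clock receives only its pilots, and no output $R[y,z]$ of the switch with $y\ne\mathbf 1$ is $\infty$.

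By (1), the infinite input at time $t^*$ requires $L_{1^j0}[\mathbf 1,z]=\infty$ for some $j$ and $z$. This message is $f(a,b+R)$. For $a$ to be infinite, it must come from a pilot with $y\ne\mathbf 1$. Hence $z=\omega_l$ for some $l$. Then $b$ comes from a punctured position, so the clock must have sent $R[\omega_l]=\infty$. By Lemma 2, $l=k$ and $t^*>\theta_k$.

*Release.* Additional infinite inputs can only speed up the clock. So it sends $R[\omega_k]=\infty$ by time $\theta_k+4nP$. All positions $(y,\omega_k)$ with $y\ne\mathbf 1$ are pilots. Hence every repetition node receives $\infty$ at $\omega_k$, and returns $\infty$ at all other positions.

Suppose that $z\ne\omega_k$ and that the position $(\mathbf 1,z)$ is a pilot or has been resolved by the clock. Applying (1) to $1^{m-1},1^{m-2},\dots,\emptyset$ in turn gives $R[y,z]=\infty$ for all $y\ne\mathbf 1$. This covers all $(y,z)\notin U$. Counting stages, these infinite messages reach the core leaf by time $\theta_k+5nP$.

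It also covers $z=\alpha_l$ once the clock has finished. For $l\ne k$, the position $(\mathbf 1,\omega_l)$ is resolved by the node $1^{m-1}0$ and the adjacent pilot. So all root edges of the switch become known. By Lemma 1, all its leaves are known by time $2^{3m}$. Its unfrozen leaves are then decided correctly.

*No finite leakage.* Fix $(y,z)\notin U$, and consider the $|x|$ stages between a delayed core leaf and its switches, restricted to this $(y,z)$. We prove the following together, by induction on time and for all such $(y,z)$ at once.

- (a) At each depth, the messages $R$ are all $0$ or all $\infty$.
- (b) At a depth where they are $0$, every node has $L=0$ at its position $\mathbf 1$.
- (c) All edges in the switches are clean.

Item (b) holds at the core leaf because the column $x=\mathbf 1$ is punctured. It passes to the next depth by (1), since $f(a,0+0)=0$ and $0+f(a,0)=0$. At the last depth, (b) says that the input of a switch at $(y,z)$ is $0$ unless its output there is $\infty$. Together with item 2 of Lemma 1, this preserves (c).

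The input at $(y,z)$ is always finite. So, by (c), the output is $0$ or $\infty$. All switches below $v_i$ have the same pattern of infinite messages, which gives (a) at the last depth. By (1), item (a) passes upward.

Thus, in a data column, $R$ at the delayed core leaves below $v_i$ jumps from $0$ to $\infty$ at a common time
$$t_i\in(\theta_{2iT},\;\theta_{2iT}+5nP].$$
The bounds on the $t_i$ follow from Lemma 2, $P\le n^2$ and $n^{10}\le2^m$.

*Information core leaves.* Below such a leaf, the frozen set $V$ is closed under changing zeros to ones. The frozen sets of its two children therefore satisfy $V_0\subseteq V_1$, and they have the same closure property. By induction with (1), $R$ is always $0$ outside $V$, and it is $\infty$ on $V$ after $nP$ steps.

Now suppose that $L>0$ outside $V$. For $p\notin V_0$, the message $f(a,b+R)$ to the first child has two positive arguments. For $p\notin V_1$, the message to the second child is $b>0$. So positivity reaches all unfrozen leaves within $nP$ steps. ∎

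### B. Proofs for Section V

*Proof of Lemma 3.* Nodes $w$ are taken relative to $v_i$, with depth $d=|w|\le s$ and weight $k=\operatorname{wt}(w)$. Before time $t_i$, all messages $R$ are $0$. From time $t_i$ on, the leaves of weight less than $c$ send $\infty$. Nodes with $k\ge c$ always have $R_w=0$.

*Acquiring the lock.* During $[t_i,\;t_i+T/2]$, all messages are nonnegative. Suppose that $k<c$ and that $L_w\ge\ell$ from some time to the end of this interval. The leftmost leaf below $w$ sends $\infty$. So, by (3), after $(2s+1)P$ further steps we have, for all $j$,
$$L_{w0^j}\ge\ell-s,\qquad R_{w0^j}\ge\ell-2s,\qquad L_{w0^j1}\ge2\ell-4s .$$
Start from $\ell_0=8s$, and iterate with $\ell_k=4s(2^k+1)$. After $c(2s+1)P$ steps, every node with $k\le c-1$ has $L_w\ge2^k$. Every node with $k=c-1$ has $L_w,R_w\ge\ell_{c-1}-2s$.

Passing $L$ further down, or $R$ further up, loses at most $1$ per level. So after $sP$ more steps, $L_w\ge2^{c-1}$ whenever $k\ge c-1$, and $R_w\ge2^{c-1}$ whenever $k\le c-1$. All this takes at most $s^2P\le T/2$ steps.

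*Keeping the lock.* Put $\Gamma=2^{c_0}\Lambda$ and $\eta=e^{-h/8}$. Note that $s(\Gamma+2)\le h/8$ and $2^s\eta\le1$. We claim that the following hold from time $t_i+T/2$ on.

- (a) If $k\le c-2$, then $L_w\ge G_w-(2^d-1)\eta$. For $k<c_0$, the vector $G_w$ is $\Sigma_{\emptyset\to w}G$ for some admissible $G$. For $k\ge c_0$, it is the constant $2^k\mu$.
- (b) If $k\ge c-1$, then $L_w\ge h-d$.
- (c) If $k\le c-1$, then $R_w\ge\frac78h-(s-d)(\Gamma+2)\ge\frac34h$.

They hold initially, with $G\equiv\mu$. The hypothesis maintains (a) at the root. We check the updates at a node $w$.

Let $k\le c-2$. The lower bounds in (a) lie in $[-\Gamma-1,\;h/2]$. By (c), both $b+R_{w1}[p]$ and $R_{w0}[p]$ are at least $5h/8$. So, by (3), each $L$ update is at least the linear update of the lower bounds, minus $\eta$. This gives (a) for the children, or (b) for a child of weight $c-1$. When the weight reaches $c_0$, we use that each entry of $\Sigma_{\emptyset\to w1}G$ is a sum over a $c_0$-dimensional subcube, and hence is at least $2^{c_0}\mu$. Also by (3), each $R$ update is at least $\min\{R_{w0}[p],R_{w1}[p]\}-\Gamma-2$. This gives (c).

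Let $k\ge c-1$. Then $R_{w1}=0$ and $a,b\ge h-d\ge7h/8$. Each $L$ update loses at most $1$, which gives (b). If $k=c-1$, each $R$ update is at least $\min\{R_{w0}[p],\,7h/8\}-1$, which gives (c).

The lemma follows from (c) at the root and (b) at the leaves. ∎

*Proof of Lemma 4.* Let $\uplus$ denote addition for sum-product and the maximum for min-sum. We work in the semiring $(\uplus,\times)$, and represent a message $r$ by the vector $(1,e^{-r})^{\mathsf T}$ up to scale. The maps $r\mapsto r+\ell$ and $r\mapsto f(r,\ell)$ are then given by the symmetric matrices
$$\begin{pmatrix}1&0\\0&e^{-\ell}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&e^{-\ell}\\e^{-\ell}&1\end{pmatrix}.$$

An entry of $F_{w,v}(r)$ depends on a single entry $r[q]$, through a product $M$ of such matrices. Applying the same matrices in reverse order to $(1,0)^{\mathsf T}$ is the SC recursion for $S_v[q]$. Hence $S_v[q]=\ln(M_{00}/M_{01})$. For $r\ge0$, the entry is
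$$\ln\frac{M_{00}\uplus M_{01}e^{-r[q]}}{M_{10}\uplus M_{11}e^{-r[q]}}\ \ge\ \ln\frac{M_{00}}{M_{10}\uplus M_{11}}.$$
The right side is the value at $r=0$, minus $\ln(1\uplus e^{-S_v[q]})$. This last term is at most $e^{-9s}$. ∎

*Proof of Lemma 5.* An entry of a reference vector is a nonempty sum of entries of $S_u$ or of $F_{w,v}(r)$. So it suffices to bound the means of these. An entry of $F_{w,v}(r)$ has the form $f(a,b+\Psi)$. Here $a$ and $b$ are entries of $S_w$. The variable $\Psi$ is built from $r$ and from one entry of $S_u$ for each node $u$ on the path from $w1$ to the parent of $v$. All these entries depend on disjoint sets of labels, so they are independent.

*Sum-product.* Each variable above is the LLR of a BMS channel [16, Ch. 4]. For $S_u$ the channel is $W_u$. For $f(a,b+\Psi)$ it is an upgrade of $W_{w0}$, since $\Psi$ is independent side information.

If $X$ is the LLR of a BMS channel of capacity $I$, then
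$$I\ln2=\mathbb E[\ln2-\ln(1+e^{-X})]\le\mathbb EX/2 .$$
A good word has capacity at least $1/2$, and one polarization step at most doubles the capacity. So every prefix of a good word has capacity at least $2^{-m-1}$. Hence all the means are at least $2^{-m-1}\ge4\mu$.

*Min-sum.* We use the unscaled integer labels, since scaling only increases the means. For $t\ge0$, let
$$\Delta_X(t)=\Pr(X>t)-\Pr(X<-t),\qquad \delta(X)=\Delta_X(0).$$
Call $X$ *biased* if $\Delta_X\ge0$. Equivalently, $X$ stochastically dominates $-X$. A good labeler is biased and has $\delta(\lambda)>0$.

Sums of independent biased variables are biased. So is their image under $\tilde f$, because $\Delta_{\tilde f(X,Y)}=\Delta_X\Delta_Y$. A biased integer-valued $X$ satisfies $\mathbb EX=\int_0^\infty\Delta_X\ge\delta(X)$.

A biased $X$ is a mixture of a positive variable, with weight $\delta(X)$, and a biased variable. To see this, remove mass $\delta(X)$ from the smallest positive values. The remaining mass above $t$ is $\min\{\Pr(X>t),\Pr(X<0)\}\ge\Pr(X<-t)$.

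Write $\delta_u=\delta(S_u)$. Apply this decomposition to each entry of $S_u$ that occurs in $\Psi$. Every choice of components leaves $b+\Psi$ biased. If all the positive components are chosen, then $\Psi\ge0$, and $\delta(b+\Psi)\ge\delta(b)$ under that choice. Therefore
$$\mathbb E\tilde f(a,b+\Psi)\ \ge\ \delta_w^2\prod_u\delta_u ,$$
where the product is over the path from $w1$ to the parent of $v$.

The same argument gives $\delta_{u1}\ge\delta_u^2$, and clearly $\delta_{u0}=\delta_u^2$. So for $|u|<m_1$, the numbers $\delta_u$ are bounded below by a positive constant. Every node in the product has a good extension, by the minimality of the bad units, and so does $w$. If such a node has $|u|\ge m_1$, then $\Pr(S_u\le0)\le1/4$, and so $\delta_u\ge1/2$.

Hence all the means are $\Omega(2^{-m})$, which exceeds $4\mu$ for large $m$. ∎
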